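\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar{\partial}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title[Negative Constant Scalar Curvature on $\C^n$]{Complete Kähler Metrics of Constant Negative Scalar Curvature on $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first build a complete Kähler metric on $\C^2$ by inserting Taub--NUT bubbles into the cusps of the product of a hyperbolic surface and a flat plane. The linearized scalar curvature is then inverted up to a single obstruction, which is removed by twisting the potential along the flow of a holomorphic vector field. Finally we perturb to find that $\C^n$ carries complete Kähler metrics of bounded curvature and constant negative scalar curvature for every $n\geq 2$.
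\end{abstract}
\maketitle

\section{Introduction}
One of the oldest principles in complex geometry is that a complex structure limits the curvature of the metrics compatible with it. The uniformization theorem assigns a sign to each Riemann surface, and the Schwarz lemma of Ahlfors \cite{Ahl} shows that no conformal metric on $\C$ has curvature bounded above by a negative constant. The higher-dimensional Schwarz lemmas, developed by Chern \cite{Che} and Yau \cite{Yau} among others, say the same of the holomorphic sectional curvature and of the Ricci curvature of any Kähler metric on $\C^n$. They give no such restriction on the scalar curvature, which is the quantity at the center of Calabi's search \cite{Cal} for constant scalar curvature Kähler (cscK) metrics. One is thus left to ask whether $\C^n$ admits a complete cscK metric of negative scalar curvature when $n\geq2$.

The known examples and obstructions suggest that it might not. LeBrun \cite{LeB1} observed that the Taub--NUT metric is a complete non-flat cscK metric on $\C^2$, but its scalar curvature is zero. Seshadri \cite{Ses} found complete Kähler metrics of negative sectional curvature on $\C^n$, but these are not cscK. The momentum construction of Hwang--Singer \cite{HS} produces many complete negative cscK metrics on disk bundles and on line bundles over suitable bases, and Fu--Yau--Zhou \cite{FYZ} treat the punctured ball. On $\C^n$ itself, He--Li \cite{HL} proved that no $U(n)$-invariant Kähler metric, complete or not, has constant negative scalar curvature; see also \cite{Tas}. To our knowledge the question without symmetry has remained open.

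Let $\Lambda\subset\C$ be a lattice. Deleting from $\C^2$ the vertical lines over $\Lambda$ leaves $(\C\setminus\Lambda)\times\C$, where the product of the hyperbolic and flat metrics is complete and has constant negative scalar curvature. Each missing line sits at the end of a cusp. Far down such a cusp the metric looks like a short circle times a three-dimensional space, and we place a Taub--NUT bubble there. In complex terms this blows up a point of the missing line and adjoins the exceptional curve, less one point. The manifold so obtained is $\C^2$ again. Taub--NUT bubbles on collapsed circle fibrations are familiar from the hyperkähler constructions of Gross--Wilson \cite{GW} and Foscolo \cite{Fos}. The closest precedent for cscK metrics is the work of Rollin--Singer \cite{RS}, who desingularize local products over orbifold curves to treat compact blown-up ruled surfaces.

In correcting this metric to a cscK one, we meet a one-dimensional obstruction. It is removed by composing the Kähler potential with the flow of the fiberwise Euler field, run for a time which varies from point to point. The use of such a flow to span the cokernel of the Lichnerowicz operator on a product cusp, together with the pullback by a non-holomorphic diffeomorphism which makes the scalar curvature a smooth map, is due to Addison \cite{Add} in the case of a compact fiber. With the convention $S(\omega)=\tr_\omega\Ric(\omega)$, we obtain the following.

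\begin{thm}\label{thm:main}
For every $n\geq2$, there is a complete Kähler metric $\omega$ on $\C^n$ with bounded curvature and $S(\omega)=-1$. There are infinitely many such metrics up to isometry.
\end{thm}

The restriction on $n$ is necessary by Ahlfors' lemma. It is enough to treat $n=2$, since one may then multiply by flat $\C^{n-2}$. The next section constructs the approximate metric and solves the linear equation on the product model. The last section introduces the twisted scalar curvature operator, builds an approximate inverse for its derivative, and solves the nonlinear equation.

\section{Construction of the Approximate Metric}\label{sec:construction}

Let $\Lambda=\Z+i\Z$, and let $\vartheta$ be an entire function with simple zeros exactly on $\Lambda$. On $M=\C^2$ with coordinates $(z,v)$, put $w=\vartheta(z)v$. The translations $(z,w)\mapsto(z+\lambda,w)$, $\lambda\in\Lambda$, extend to automorphisms of $M$ because $\vartheta(z+\lambda)/\vartheta(z)$ has no zeros or poles. We call an object \emph{invariant} if it is preserved by these translations and by the rotations of $v$. Writing $\Sigma=(\C\setminus\Lambda)/\Lambda$ for the punctured torus, we have
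$$M/\Lambda=(\Sigma\times\C_w)\cup E,$$
where $E\cong\C$ is the fiber over the puncture.

Let $\omega_\Sigma$ be the complete metric with $\Ric(\omega_\Sigma)=-\omega_\Sigma$, and let $\omega_0=\omega_\Sigma+i\,dw\wedge d\bar w$. We write $\Delta=\tr_\omega\ddb$, with $\Delta_1$ and $\Delta_2$ the Laplacians of the two factors. The derivative of $\phi\mapsto S(\omega+\ddb\phi)$ is $-L$, where $L\phi=\Delta^2\phi+\langle\Ric,\ddb\phi\rangle$. For the product this is
$$L_0=(\Delta_1+\Delta_2)^2-\Delta_1.$$

Near the puncture there is a coordinate $\zeta$ such that $\omega_\Sigma=-2\ddb\log(-t)$, where $t=\log|\zeta|^2$. Then $\zeta$ and $u=w/\zeta$ are coordinates along $E$. Over this cusp a second circle acts, rotating $\zeta$ and fixing $w$. We denote averaging over it by $\Pi$, and call a function \emph{symmetric} if it is fixed by $\Pi$.

Symmetric metrics are conveniently described by the ansatz of LeBrun \cite{LeB2} in Legendre form. Suppose $F(x,w)$ satisfies $A=F_{xx}>0$ and $B=-F_{w\bar w}>0$. Define $x$ implicitly by $t=F_x$, and take $xF_x-F$ as Kähler potential. From $\partial\bar\partial t=0$ we find, for any function $\phi(x,w)$,
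\begin{equation}\label{hess}
\begin{aligned}
\partial\bar\partial\phi={}&A\Big(\frac{\phi_x}{A}\Big)_x\partial x\wedge\bar\partial x+A\Big(\frac{\phi_x}{A}\Big)_w dw\wedge\bar\partial x\\
&+A\Big(\frac{\phi_x}{A}\Big)_{\bar w}\partial x\wedge d\bar w+\Big(\phi_{w\bar w}+\frac{B_x\phi_x}{A}\Big)dw\wedge d\bar w.
\end{aligned}
\end{equation}
In particular the metric is $iA\,\partial x\wedge\bar\partial x+iB\,dw\wedge d\bar w$. Its determinant in the coordinates $(\zeta,u)$ is $B/A$, so that
\begin{equation}\label{scal}
\Delta\phi=\frac1B\Big[\Big(\frac BA\phi_x\Big)_x+\phi_{w\bar w}\Big],\qquad
S=-\frac1B\Big[\Big(\frac BA\Big)_{xx}+\Big(\log\frac BA\Big)_{w\bar w}\Big].
\end{equation}
The product $\omega_0$ corresponds to $F_0=-2\log x-|w|^2$ on some range $0<x\leq x_0$.

The bubble will be centered at $x=\eps$, $w=0$, for a small $\eps>0$. Set
$$\xi=x/\eps,\qquad\sigma=\xi-1,\qquad R=\sqrt{\sigma^2+2|w|^2},\qquad\tau=\log(x_0/x),$$
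taking $x=x_0$ outside the cusp, and define the weights
$$r=\eps+\min(R,1),\qquad\rho=(1+\tau+|w|^4)^{1/4}.$$
Every gain below is a positive power of $\eps$, so logarithmic losses are harmless. We therefore write $P\lesssim Q$ to mean $P\leq C|\log\eps|^CQ$. Constants denoted by $C$ never depend on $\eps$. Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and let $\ell(s)=\chi(2s)\log s$.

\begin{definition}\label{defn:approx}
For a real constant $c$ with $|c|\lesssim1$, let $H=H_0+c\,\sigma\chi(8R)$, where
$$H_0=\chi(8R)\big(\sigma\log(R+\sigma)-R\big)+\big(1-\chi(8R)\big)\mathbf 1_{\{\sigma<0\}}\,\sigma\,\ell\Big(\frac{256|w|^2}{\sqrt{1-\log\xi}}\Big).$$
The approximate metric $\omega_\eps$ is given by $F=F_0+\eps H$ on $\{\xi\leq2\}$ and by $\omega_0$ elsewhere.
\end{definition}

The constant $c$ will be chosen at the very end. The function $H$ vanishes for $\xi\geq5/4$ and is smooth away from the ray $\{w=0,\ \sigma\leq0\}$. Near the interior of that ray, $H-\sigma\log|w|^2$ is smooth. Hence
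$$A=\frac{2}{x^2}(1+a),\quad B=1+b,\qquad\text{where }a=\frac\eps2\xi^2H_{\xi\xi},\quad b=-\eps H_{w\bar w},$$
and $a,b$ extend smoothly to all of $\{R>0\}$.

We regard $r$ and $\rho$ as functions on both $(M,\omega_\eps)$ and $(\Sigma\times\C,\omega_0)$ through the respective coordinates $(x,w)$. For a tensor $f$, we let $|f|_k$ denote at each point the scale-invariant $C^{k,1/2}$ norm $\sum_{j\leq k}r^j\sup|\nabla^jf|+r^{k+1/2}[\nabla^kf]_{1/2}$. It is computed after pulling back by the exponential map to a ball whose radius is a small fixed multiple of $r$. We call these balls \emph{charts}. The curvature bound in the next proposition makes the Schauder estimates uniform on them.

\begin{prop}\label{prop:metric}
For small $\eps$, the form $\omega_\eps$ extends to a complete invariant Kähler metric on $M$. For every $k$,
$$|\nabla^k\mathrm{Rm}|\leq C_kr^{-2-k},\qquad|\Ric|_k\lesssim r^{-1},\qquad|S(\omega_\eps)+1|_k\lesssim\eps r^{-2}\rho^{-3}.$$
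Moreover $g_H=(1-\chi(R/\eps))L_0H$ extends smoothly across the ray, and
\begin{equation}\label{error}
|g_H|_0\lesssim r^{-2}\rho^{-3},\qquad|S(\omega_\eps)+1-\eps g_H|_0\lesssim\eps^2r^{-3}\rho^{-3}.
\end{equation}
\end{prop}

\begin{proof}
On $\{R\leq1/8\}$, differentiation gives $a=\eps\xi^2/2R$ and $b=\eps/2R$. Thus
\begin{equation}\label{q}
\frac BA=\frac{\eps^2}{2}q,\qquad\text{where }\frac1q=1+\frac{\xi^{-2}-1}{B}\ \text{ and }\ \frac1B=\frac{2R}{2R+\eps}.
\end{equation}
On the support of $H$ we have $\rho\lesssim(1+|\log\xi|)^{1/4}$. For $R\geq1/8$, each $w$-derivative of the factor $\ell$ therefore gains $\rho^{-1}$ and each $\xi\partial_\xi$ gains $\rho^{-4}$, the term $\sigma\log|w|^2$ contributing nothing to $a$ or $b$. Measuring in the product metric, we obtain
\begin{equation}\label{ab}
|a|_k+|b|_k\lesssim\eps r^{-1}\rho^{-2}\ \text{ if }R\geq\eps,\qquad|a|_k+|db|_k\lesssim\eps\rho^{-3}\ \text{ if }R\geq1/8.
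\end{equation}
In particular $A\geq x^{-2}$ and $B\geq1/2$ everywhere.

For $w\neq0$, the function $t=F_x$ increases from $-\infty$ to $-1/\eps$ as $x$ runs over $(0,2\eps]$. For $w=0$ it does the same on $(\eps,2\eps]$. Near the ray, $\log|u|^2=\log|w|^2-F_x$ is a smooth function of $(x,w)$ with $x$-derivative $-A$, and along the ray it decreases from $+\infty$ to $-\infty$. So the interior of the ray corresponds to $E\setminus\{u=0\}$, and $x$ is a smooth function of $(\zeta,u)$ there. Subtracting the pluriharmonic function $\eps t$ from the potential leaves, up to a constant,
\begin{equation}\label{pot}
2\log\xi+2\xi^{-1}+|w|^2+\eps(\sigma H_\sigma-H),
\end{equation}
which is smooth across the ray.

Near the remaining point $\zeta=u=0$, put $R\pm\sigma=\eps p_\pm$ and $h=(p_+-p_-)/\xi$. After $\zeta$ and $u$ are multiplied by constants,
$$|\zeta|^2=p_+e^{h},\qquad|u|^2=p_-e^{-h}.$$
This map of $(p_+,p_-)$ has Jacobian $1+(p_++p_-)\xi^{-2}>0$, so $p_\pm$ are smooth functions of $(\zeta,u)$. Here $\sigma H_\sigma-H=R$, and so \eqref{pot} is smooth. The extended form is positive since its determinant $B/A$ is positive and continuous. The functions $\tau$ and $|w|$ are Lipschitz and their sum is proper on $M/\Lambda$, which proves completeness.

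These formulas also show that $\eps^{-2}\omega_\eps$ depends smoothly on $\eps\geq0$ where $p_\pm$ are bounded. Its limit at $\eps=0$ has potential $\frac14(p_+^2+p_-^2)+\frac12(p_++p_-)$, which is the Taub--NUT metric as written in \cite{LeB1}. This gives the curvature bound for $R\leq2\eps$. For $R\geq\eps$, equation \eqref{hess} expresses the structure functions of the unitary coframe $(\sqrt A\,\partial x,\sqrt B\,dw)$ through $a,b$ and their first derivatives in $\log x$ and $w$. The curvature bound then follows from the explicit formulas when $R\leq1/8$, and from \eqref{ab} otherwise.

By \eqref{q} we have $|q-1|_k\leq C_kr$ on $\{R\leq1/8\}$. Since $\Ric=-\ddb\log q$, the Ricci bound follows, and with it the bounds on $S$ for $R\leq2\eps$. For $R\geq\eps$ we expand \eqref{scal} using $B/A=\frac{x^2}{2}\big(1+\frac{b-a}{1+a}\big)$. The part of $S+1$ which is linear in $(a,b)$ is
$$b-\tfrac12\big(x^2(b-a)\big)_{xx}-(b-a)_{w\bar w}=\eps L_0H,$$
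where we used $\Delta_1=\frac12\partial_xx^2\partial_x$. On $\{R\leq1/8\}$ we have $|b-a|_k\leq C_k\eps$. The linear part is therefore $O(\eps r^{-2})$ there, and the remainder is $O(\eps^2r^{-3})$. On $\{R\geq1/8\}$, the undifferentiated terms in $b$ cancel from the linear part. By \eqref{ab} it is $\lesssim\eps\rho^{-3}$, and the remainder is $\lesssim\eps^2\rho^{-4}$.
\end{proof}

We next solve the linear equation on the product. At large scales in the cusp, $L_0$ behaves like the parabolic operator $\frac12\partial_\tau+\Delta_2^2$, which explains the form of $\rho$. Solutions need not decay, but the derivatives which enter the metric do. In the following proposition and its proof, the norms are taken at unit scale, and $d_1$ is the differential along $\Sigma$.

\begin{prop}\label{prop:product}
Let $g$ be an invariant function on $\Sigma\times\C$ with $|g|_0\leq\rho^{-3}$ and $\int g\,\omega_0^2=0$. There is an invariant solution of $L_0\phi=g$, depending linearly on $g$, such that
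\begin{equation}\label{decay}
|\Delta_2\phi|\leq C\rho^{-1},\qquad|d\Delta_2\phi|_1+|d_1\phi|_3\leq C\rho^{-2},\qquad|(1-\Pi)\phi|_4\leq C\rho^{-3},
\end{equation}
the last bound being asserted for $\tau\geq1$.
\end{prop}

Call an invariant function \emph{admissible} if it is symmetric on $\{\xi\leq3\}$ and vanishes on $\{R\leq\eps\}$. Through the coordinates $(x,w)$, such a function may be viewed on either $M$ or $\Sigma\times\C$, with comparable norms.

\begin{cor}\label{cor:singular}
Let $g$ be admissible, with $|g|_0\leq r^{-2}\rho^{-3}$ and $\int g\,\omega_0^2=0$. There is an invariant solution of $L_0\phi=g$, linear in $g$, which satisfies \eqref{decay} up to logarithmic factors on $\{R\geq1/8\}$. Moreover there are constants $c_0,c_1$, linear in $g$, with
\begin{equation}\label{taylor}
|c_1|\lesssim1,\qquad|\phi-c_0-c_1\sigma|_4\lesssim r^2\quad\text{on }\{R\leq1/4\}.
\end{equation}
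\end{cor}

Both statements rest on a fundamental solution for symmetric functions. On these, $\Delta_1=\frac12(\partial_\tau^2-\partial_\tau)$, so that $L_0$ has constant coefficients on $\R_\tau\times\C_w$.

\begin{lemma}\label{lem:kernel}
The operator $L_0$ on $\R\times\C$ has a fundamental solution $K$, radial in $w$, with the following properties.
\begin{enumerate}
\item The function $e^{-\tau/2}K$ is the kernel of a Fourier multiplier which is a classical symbol of order $-4$. Thus it is smooth away from the origin and rapidly decreasing, with all derivatives. Near the origin $|\nabla^2K|\leq C(|\tau|+|w|)^{-1}$.
\item If $e^{-\tau/2}f$ and $e^{-\tau/2}L_0f$ grow at most polynomially, then $f=K*L_0f$.
\item For $\tau\geq1$ and all $i,j,k$,
$$|\partial_\tau^i\nabla_w^jK|\leq C_{ijk}\,\tau^{-(2+4i+j)/4}\big(1+|w|\tau^{-1/4}\big)^{-k}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take the Fourier transform in $w$, which replaces $\Delta_2$ by $-s$ with $s=|\eta|^2/4$. Then
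$$L_0=(\mu_--\Delta_1)(\mu_+-\Delta_1),\qquad\mu_\pm=s+\tfrac12\pm\sqrt{s+\tfrac14}\geq0.$$
Conjugation by $e^{\tau/2}$ turns $-\Delta_1$ into $\frac18-\frac12\partial_\tau^2$. Thus $e^{-\tau/2}L_0e^{\tau/2}$ is elliptic with an everywhere positive symbol, and inverting this symbol proves (1) and (2). Explicitly, with $\lambda_\pm=(\frac14+2\mu_\pm)^{1/2}$,
$$\widehat K(\tau,\eta)=\frac{e^{\tau/2}}{\mu_+-\mu_-}\Big(\frac{e^{-\lambda_-|\tau|}}{\lambda_-}-\frac{e^{-\lambda_+|\tau|}}{\lambda_+}\Big).$$
The $\lambda_\pm$ are smooth symbols of order one in $\eta$. The difference $\lambda_+-\frac12$ is comparable to $1+|\eta|$, and $\lambda_--\frac12$ is comparable to $\min(|\eta|^4,|\eta|)$. Hence the functions $\eta\mapsto\tau^i(\partial_\tau^i\widehat K)(\tau,\tau^{-1/4}\eta)$, $\tau\geq1$, form a bounded set in the Schwartz space. This is (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
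Let $\beta=1-\chi(\tau)$. We first remove the symmetric part of $g$ in the cusp by setting
$$\phi_1=\beta\,K*(\beta\,\Pi g).$$
By Lemma \ref{lem:kernel}(1) and the Schauder estimates, $|\phi_1|_4\leq Ce^{\tau/2}(1+|w|)^{-3}$. For sharper bounds, split $K$ with a cutoff around the origin. The near part contributes $O(\rho^{-3})$ in $C^{4,1/2}$. The far part satisfies
$$|\partial_\tau^i\nabla_w^jK|\leq C\big(1+|\tau|^{1/4}+|w|\big)^{-2-4i-j}.$$
This gauge has homogeneous dimension $6$, so the convolution of its powers $-m$ and $-3$ is bounded by its power $3-m$ for $m=4,5$. Thus $\phi_1$ satisfies \eqref{decay}.

The remainder $g_2=g-L_0\phi_1$ has $|g_2|_0\leq C\rho^{-3}$, and $\Pi g_2=0$ for $\tau\geq2$. Its integral is still zero, because the area form decays like $e^{-\tau}$ and so $\phi_1$ and its derivatives are integrable.

Let $\bar g(w)$ be the mean of $g_2$ over $\Sigma$. It is radial, of size $(1+|w|)^{-3}$, and of integral zero. Radial integration gives functions $f$ and $\bar\phi$ of $w$ with $\Delta_2f=\bar g$ and $\Delta_2\bar\phi=f$, such that
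$$|\bar\phi|\leq C(1+|w|),\qquad|f|\leq C(1+|w|)^{-1},\qquad|df|_1\leq C(1+|w|)^{-2}.$$

Since $\Sigma$ is a hyperbolic surface of finite area, $-\Delta_1$ has a positive lower bound on the functions of mean zero in $L^2(\Sigma)$. On that subspace, the multiplier $((\Delta_1-s)^2-\Delta_1)^{-1}$ and all its $\eta$-derivatives have operator norm $O((1+s)^{-2})$. Its kernel in $w$ is therefore bounded and rapidly decreasing in operator norm. This produces a solution of $L_0\phi'=g_2-\bar g$ with $\|\phi'(\cdot,w)\|_{L^2(\Sigma)}\leq C(1+|w|)^{-3}$. A chart at depth $\tau$ covers its image $O(e^\tau)$ times, so interior estimates give
\begin{equation}\label{crude}
|\phi'|_4\leq Ce^{\tau/2}(1+|w|)^{-3}.
\end{equation}
We take $\phi=\phi_1+\bar\phi+\phi'$. It remains to verify \eqref{decay} for $\bar\phi+\phi'$ where $\tau\geq3$.

The circles over which $\Pi$ averages have length $O(e^{-\tau})$. By \eqref{crude}, then, $|(1-\Pi)\phi'|\leq Ce^{-\tau/2}(1+|w|)^{-3}\leq C\rho^{-3}$. As $L_0(1-\Pi)\phi'=(1-\Pi)g_2$, the Schauder estimates give the same bound in $C^{4,1/2}$.

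For the symmetric part, $L_0(\beta\,\Pi\phi')=g_3-\beta\bar g$, where $g_3$ is supported in the collar $\{1\leq\tau\leq2\}$ and $|g_3|\leq C(1+|w|)^{-3}$. Also
$$L_0(\beta\bar\phi)=\beta\bar g+2(\Delta_1\beta)f+(L_0\beta)\bar\phi.$$
By Lemma \ref{lem:kernel}(2), for $\tau\geq3$ we have
\begin{align*}
\partial_\tau(\bar\phi+\Pi\phi')&=\partial_\tau K*g_3-K*(\beta'\bar g),\\
\Delta_2(\bar\phi+\Pi\phi')&=\Delta_2K*g_3+2K*\big((\Delta_1\beta)\bar g\big)+K*\big((L_0\beta)f\big).
\end{align*}
All five sources are supported in the collar. By Lemma \ref{lem:kernel}(3), the four of size $(1+|w|)^{-3}$ contribute $O(\rho^{-2})$ together with all derivatives, and the last contributes $O(\rho^{-1})$.

Only the $w$-derivatives of that last term are left. If $|w|\leq\tau^{1/4}$, we differentiate $K$ and obtain $O(\tau^{-1/2})$. Otherwise we split $f$ by a cutoff at scale $|w|$ into a piece supported in $\{|w'|\leq|w|/2\}$ and a piece whose gradient is $O(|w|^{-2})$. For the first piece we differentiate $K$ and use (3) with $k=3$. For the second we differentiate the piece, and use that $K(\tau,\cdot)$ is bounded in $L^1(\C)$. Both give $O(|w|^{-2})$, and any further derivatives may be placed on $K$.
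\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]
Let $f=K*(\chi(32R)g)$. We are convolving in three dimensions, so Lemma \ref{lem:kernel}(1) and $|g|\leq r^{-2}$ bound $f$ by $C|\log\eps|$ in the unscaled $C^2$ norm on $\{R\leq1/2\}$. The function $g-L_0(\chi(8R)f)$ vanishes on $\{R\leq1/32\}$ and has integral zero, so Proposition \ref{prop:product} applies to it. Adding $\chi(8R)f$ to the resulting solution gives $\phi$.

For a function radial in $w$, the first and second $w$-derivatives on a disk about $0$ are controlled by $\Delta_2$. Hence the first two derivatives of $\phi$ are $\lesssim1$ on $\{R\leq1/2\}$. Let $c_0+c_1\sigma$ be the first-order Taylor polynomial of $\Pi\phi$ at $R=0$; it has no term in $w$, by rotation invariance. Integrating twice along the short circles gives $|(1-\Pi)\phi|\lesssim\eps^2$ there. So $|\phi-c_0-c_1\sigma|\lesssim r^2$. Since $L_0\sigma=0$, the Schauder estimates at scale $r$ yield \eqref{taylor}.
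\end{proof}

\section{Proof of the Main Theorem}\label{sec:mainproof}

The condition $\int g\,\omega_0^2=0$ is the obstruction mentioned in the introduction. Without it, $\Delta_2\phi$ would grow like $\log|w|$, which corresponds to a change in the cone angle of the fibers at infinity. We make room for such a change by varying the identification of $M$ with $\C^2$. Let
$$\psi=\chi(8R)\,\ell\Big(\frac{R-\sigma}{R+\sigma+\eps}\Big)+\big(1-\chi(8R)\big)\mathbf 1_{\{\sigma>0\}}\,\ell(256|w|^2).$$
This invariant function is supported in the interior of
$$\mathcal C=\{|w|\leq1,\ \xi\geq1/2\},$$
a set which is compact modulo $\Lambda$ and on which $\rho\lesssim1$. By the formulas in the proof of Proposition \ref{prop:metric}, the difference $\log|v|^2-\psi$ is smooth on all of $M$.

\begin{definition}\label{defn:twist}
Let $\Phi$ be a smooth potential for $\omega_\eps$ on $\C^2$ which is preserved by the rotations of $v$. For small $\gamma\in\R$ and an invariant function $\phi$, set
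$$\F_\gamma(z,v)=\big(z,\ e^{\gamma(\log|v|^2-\psi)/2}\,v\big),\qquad\omega_{\phi,\gamma}=\ddb\big((\Phi+\phi)\circ\F_\gamma^{-1}\big).$$
The twisted scalar curvature is $\mathcal S(\phi,\gamma)=S(\omega_{\phi,\gamma})\circ\F_\gamma$.
\end{definition}

The potential $\Phi$ is unique up to a harmonic function of $z$, so the choice does not matter. Note that $\omega_{\phi,\gamma}$ is a closed $(1,1)$-form for the standard complex structure of $\C^2$. Our aim is to solve $\mathcal S(\phi,\gamma)=-1$.

From now on $L$, $\Ric$, and all norms refer to $\omega_\eps$. Viewing $\varpi=\ddb\phi$ and $\Ric$ as Hermitian endomorphisms, we measure a pair $\mathbf a=(\phi,\gamma)$ by the function
$$N(\mathbf a)=\begin{cases}|\gamma|+r^{-1}|d\phi|_3&\text{on }\mathcal C,\\ \rho|\varpi|_2+\rho^2\big(|\nabla\varpi|_1+|\varpi\circ\Ric|_0\big)&\text{off }\mathcal C.\end{cases}$$

\begin{lemma}\label{lem:expand}
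Suppose $\eps$ is small and $N(\mathbf a)\leq\eps^{1/4}$. Then $\omega_{\phi,\gamma}$ is a complete Kähler metric on $\C^2$ with bounded curvature, $\mathcal S(\mathbf a)$ is invariant, and
$$\mathcal S(\mathbf a)=S(\omega_\eps)-L\phi+\gamma\kappa+Q(\mathbf a).$$
Here $\kappa$ is invariant, symmetric on $\{\xi\leq3\}$, and supported in $\mathcal C$, with $|\kappa|_0\lesssim r^{-2}$. On $\{\xi\geq2\}$ it is a fixed function of $w$ whose integral over $\C$ is nonzero. Finally $Q(0)=0$, and for two such pairs,
\begin{equation}\label{quad}
|Q(\mathbf a)-Q(\mathbf a')|_0\lesssim r^{-2}\rho^{-3}\big(N(\mathbf a)+N(\mathbf a')\big)N(\mathbf a-\mathbf a').
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the real holomorphic vector field with flow $(z,v)\mapsto(z,e^{T/2}v)$. Up to a constant factor it is the gradient of $y=V\Phi$. In the cusp $y=-\partial F/\partial\log|w|^2$, which equals $|w|^2+\frac\eps2(R-\sigma)$ on $\{R\leq1/8\}$. Hence $|y|_k\lesssim r^2$ and $|V|_k\lesssim r$ on $\mathcal C$.

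On each chart we factor $\F_\gamma$, up to a variable rotation of $v$, as $\mathcal B\circ\mathcal G$. Here $\mathcal B$ is a local biholomorphism, and $\mathcal G$ is the flow of $V$ for a variable time $T$ with $|T|_k\lesssim|\gamma|$. There are two cases.

If the chart stays a definite multiple of $r$ away from $\{v=0\}$, or misses the support of $\psi$, we take
$$\mathcal B(z,v)=(z,v^{1+\gamma}),\qquad T=-\gamma\psi/(1+\gamma).$$
Otherwise there is a nonvanishing holomorphic function $h(z)$ on the chart with $\big|\log|hv|^2-\psi\big|_k\leq C_k$. Indeed, where $R=O(\eps)$ we let $hv$ be the rescaled coordinate $u$ from the proof of Proposition \ref{prop:metric}. Elsewhere we let it be $w$ divided by the value of $r$ at the center. We then take
$$\mathcal B(z,v)=(z,h^{-\gamma}v),\qquad T=\gamma\big(\log|hv|^2-\psi\big).$$
These bounds also show $|V(\log|v|^2-\psi)|\lesssim1$. So $\F_\gamma$ maps each ray in each fiber diffeomorphically onto itself, and it is a diffeomorphism of $\C^2$.

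Rotations do not affect $\Phi+\phi$. It follows that $\omega_{\phi,\gamma}$ is locally isometric to the metric with potential $\Phi+\phi$ for the complex structure
$$\mathcal G^*J=(I+V\otimes dT)^{-1}J(I+V\otimes dT),$$
by an isometry which agrees with $\F_\gamma$ on rotation-invariant functions. The tensor $\mathcal G^*J-J$ has the form $V\otimes\theta_1+JV\otimes\theta_2$, where the one-forms $\theta_j$ are smooth in $\gamma$ and vanish at $\gamma=0$. Thus $\Phi$ enters only through $\omega_\eps$ and $y$.

Consequently, on a chart in $\mathcal C$ rescaled to unit size, the new metric is a smooth function of $(d\phi,\gamma)\in C^{3,1/2}\times\R$ with values in $C^{2,1/2}$, with derivatives $\lesssim1$. This proves positivity, the bound on $\kappa$, and \eqref{quad} there. Off $\mathcal C$ we have $T=0$, and
$$Q=\tr\big((I+\varpi)^{-1}\varpi^2\Ric\big)+\Delta\tr\varpi-\Delta_{\omega_\eps+\varpi}\log\det(I+\varpi).$$
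This is a sum of terms $\varpi*(\varpi\circ\Ric)$, $\varpi*\nabla^2\varpi$, and $\nabla\varpi*\nabla\varpi$, with coefficients analytic in $\varpi$. So \eqref{quad} holds there too.

The curvature is bounded because $r\geq\eps$. The $\omega_\eps$-distance from the origin is a proper rotation-invariant function. By the local description, its composition with $\F_\gamma^{-1}$ is Lipschitz for $\omega_{\phi,\gamma}$, which gives completeness.

An element of $\Lambda$ acts by $(z,v)\mapsto(z+\lambda,e^{k(z)}v)$ with $k$ entire. Up to rotations, $\F_\gamma$ conjugates it to the automorphism
\begin{equation}\label{deck}
(z,v)\mapsto\big(z+\lambda,\ e^{(1+\gamma)k(z)}v\big),
\end{equation}
which therefore preserves $\omega_{\phi,\gamma}$. So $\mathcal S(\mathbf a)$ is invariant. In the same way, $\kappa$ is symmetric in the cusp because $\omega_\eps$ and $\psi$ are.

Finally, on $\{\xi\geq2\}$ we may use $h=\vartheta$. This shows that $\omega_{0,\gamma}$ is locally the product of $\omega_\Sigma$ with a smooth radial metric on $\C$, independent of $\eps$, which is a flat cone of angle $2\pi/(1+\gamma)$ outside a compact set. By the Gauss--Bonnet formula its total curvature is $2\pi\gamma/(1+\gamma)$. The derivative of this at $\gamma=0$ is nonzero.
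\end{proof}

Let $\phi$ be a function on the product with the properties in Corollary \ref{cor:singular}. We carry it over to $M$ by setting
$$\hat\phi=\phi-\chi(\xi-1)(1-\Pi)\phi-\chi(R/\eps)\big(\Pi\phi-c_0-c_1\sigma\big).$$
This function is symmetric on $\{\xi\leq2\}$ and affine in $\sigma$ on $\{R\leq\eps\}$, so it is of class $C^{4,1/2}$ on $M$.

\begin{lemma}\label{lem:transfer}
If $L_0\phi=g$ as in Corollary \ref{cor:singular}, then
$$|L\hat\phi-g|_0\lesssim\eps r^{-3}\rho^{-3},\qquad N(\hat\phi,0)\lesssim1+|c_1|r^{-1}.$$
\end{lemma}

\begin{proof}
On $\{\xi\geq2\}$ the two metrics agree, and $L_0(1-\Pi)\phi=0$ for $\xi\leq3$. The only error there is the commutator of $L_0$ with $\chi(\xi-1)$. Since the circles have length $O(\eps)$, it is bounded by a multiple of $|(1-\Pi)\phi|_3\lesssim\eps\rho^{-3}$.

On $\{\xi\leq2,\ R\geq1/8\}$ we use \eqref{hess}. In the unitary coframe, $\ddb\hat\phi$, its covariant derivatives, and $L\hat\phi$ are linear expressions in $x\hat\phi_x$, $\hat\phi_{w\bar w}$, and their derivatives. All of these are $\lesssim\rho^{-1}$. By \eqref{ab}, the coefficients, and also $\Ric$, differ from those of the product by terms $\lesssim\eps\rho^{-2}$. So the error is $\lesssim\eps\rho^{-3}$. On the product, $\varpi\circ\Ric$ involves only derivatives of $d_1\phi$. Together with radial integration on $\{|w|\leq1\}$, estimate \eqref{decay} thus gives $N\lesssim1$ wherever $R\geq1/8$.

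On $\{R\leq1/8\}$, the function $\hat\phi-c_0-c_1\sigma$ has size $r^2$ by \eqref{taylor}, which gives the bound on $N$. Where $R\geq2\eps$, the rescaled coefficients of $L$ and $L_0$ differ by $O(\eps/r)$, so this function produces an error $\lesssim\eps r^{-3}$. Where $R\leq2\eps$, both $g$ and the image of this function under $L$ are $\lesssim\eps^{-2}$, which is of the same order. Lastly $\sigma$ is a Killing potential for $\omega_\eps$, so the Lichnerowicz formula gives $L\sigma=-\frac12\langle\nabla S,\nabla\sigma\rangle$. This is $\lesssim\eps r^{-3}$ by Proposition \ref{prop:metric}.
\end{proof}

Now fix $\nu=11/4$. Let $Y$ be the Banach space of invariant functions on $M$ with finite norm
$$\|g\|=\sup r^\nu\rho^3|g|_0.$$

\begin{lemma}\label{lem:inverse}
There are $\delta>0$ and, for small $\eps$, a linear map $g\mapsto Pg=(\phi,\gamma)$ on $Y$ such that
$$\|L\phi-\gamma\kappa-g\|\lesssim\eps^\delta\|g\|,\qquad N(Pg)\lesssim r^{-1}\|g\|.$$
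\end{lemma}

\begin{proof}
Let $\|g\|\leq1$. We solve in turn for the part of $g$ which oscillates along the short circles, for the symmetric part near the bubble, and for what remains.

\emph{The oscillating part.} Let $g_1=\chi(\xi-2)(1-\Pi)g$, and work on $\{\xi\leq6\}\subset M/\Lambda$. The generator $Z$ of the second circle action satisfies $|Z|\leq C\eps$ there. For $f$ with $\Pi f=0$, put $m_f=(\Pi f^2)^{1/2}$. Wirtinger's inequality gives $\Pi|\nabla f|^2\geq|\nabla m_f|^2+|Z|^{-2}m_f^2$. Hence, wherever $m_f>0$,
$$\Delta m_f\geq(C\eps^2)^{-1}m_f-m_{\Delta f}.$$
Let
$$W=\Big(k^2\eps^2+\frac{R^2}{1+R^2}\Big)^{-\nu/2}\rho^{-3}.$$
By \eqref{scal}, \eqref{q}, and \eqref{ab}, we have $|\Delta W|\leq C(k\eps)^{-2}W$ for $k\eps\leq1$, with $C$ independent of $k$. For a large fixed $k$, then, $W$ is a barrier comparable to $r^{-\nu}\rho^{-3}$. That is, on a compact domain preserved by both circles, $m_{\Delta f}\leq W$ and zero boundary values imply $m_f\leq C\eps^2W$.

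By exhaustion we solve $\Delta f=g_1$ and then $\Delta f'=f$, with zero values on $\{\xi=6\}$, so that
$$m_f\leq C\eps^2W,\qquad m_{f'}\leq C\eps^4W.$$
The same barrier with $\rho^{-2}$ in place of $\rho^{-3}$ shows that these solutions are unique, and hence linear in $g$.

The mean square of $f$ over a chart is at most $C\sup m_f^2$, taken over a slightly larger chart. This is seen by averaging along the flow of $Z$ for a fixed short time, which is possible since $|Z|\leq Cr$. The same holds for $f'$. Interior estimates on $\{\xi\leq5\}$ now give $|f'|_4\leq Cr^{4-\nu}\rho^{-3}$. Interpolating with the mean square bound, we find $\delta\in(0,3/4)$ with
$$|f'|_3\leq C(\eps/r)^\delta r^{4-\nu}\rho^{-3}.$$
Set $\phi_1=\chi(\xi-3)f'$. The last bound controls the cutoff terms and, as $|\Ric|_0\lesssim r^{-1}$, the Ricci term. So $\|L\phi_1-g_1\|\lesssim\eps^\delta$.

\emph{The bubble.} Let $g_2=\chi(32R)\Pi g$. On $\{R\leq1/8\}$, the smooth vector field $D=q^{-1}\nabla\sigma$ has $|D|_j\leq C_j$ and acts on symmetric functions as $B^{-1}\partial_\sigma$. Define
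$$\Delta'=\Delta-\tfrac12D\big(q(1-\xi^{-2})D\,\cdot\,\big).$$
This operator is uniformly elliptic, since its principal symbol is that of $\Delta$ with the $\nabla\sigma$ direction multiplied by $1/q$. Its rescaled coefficients differ from those of $\Delta$ by $O(r)$. By \eqref{scal} and \eqref{q}, on symmetric functions
$$\Delta'=B^{-1}\big(\tfrac12\partial_\sigma^2+\Delta_2\big).$$
The operator in parentheses is a Euclidean Laplacian in $X=(\sigma,\sqrt2w)\in\R^3$, and $|X|=R$. Let $G$ be its Newtonian kernel, and take $B=1+\eps/2R$ on all of $\R^3$. Put $f=G*(Bg_2)$ and
$$f'(X)=\int\Big(G(X-X')-G(X')-\mathbf 1_{\{|X'|\geq\eps\}}\,X\cdot\nabla G(-X')\Big)\big(B\chi(8R)f\big)(X')\,dX'.$$
Split each integral into the regions $|X'|\leq\eps$, $\eps\leq|X'|\leq2r(X)$, and $|X'|\geq2r(X)$. Since $2<\nu<3$, this gives $|f|\leq Cr^{2-\nu}$ and $|f'|\leq Cr^{4-\nu}$.

We have $\Delta'f=g_2$ and $\Delta'f'=f$ on $\{0<R\leq1/8\}$. The point $R=0$ is a removable singularity because both functions are bounded. The Schauder estimates then give $|f'|_4\leq Cr^{4-\nu}$. Thus $\phi_2=\chi(16R)f'$ is symmetric and satisfies $|L\phi_2-g_2|_0\lesssim r^{1-\nu}$.

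\emph{The remainder.} The function $g_3=g-g_1-L\phi_2$ is symmetric on $\{\xi\leq3\}$, and $|g_3|_0\lesssim r^{-2}\rho^{-3}$. Therefore
$$g_4=\big(1-\chi(R/\eps)\big)(g_3+\gamma\kappa)$$
is admissible for every $\gamma$. By Lemma \ref{lem:expand}, the coefficient of $\gamma$ in $\int g_4\,\omega_0^2$ tends to a nonzero constant as $\eps\to0$, because the region $\{\xi\leq2\}$ contributes a term $\lesssim\eps$. So this integral vanishes for a unique $\gamma$, and $|\gamma|\lesssim1$.

Let $\phi_4$ be the solution for $g_4$ from Corollary \ref{cor:singular}. By Lemma \ref{lem:transfer},
$$\|L\hat\phi_4-\gamma\kappa-g_3\|\lesssim\eps^{\nu-2}.$$
The pair $Pg=(\phi_1+\phi_2+\hat\phi_4,\gamma)$ has the required properties. For the bound on $N$, note that $\phi_1$ and $\phi_2$ contribute at most $Cr^{2-\nu}\leq Cr^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The error of $\omega_\eps$ is of order $\eps$, which is too large for a direct iteration in view of the factor $r^{-1}$ in Lemma \ref{lem:inverse}. We remove its leading term first, using the constant $c$ of Definition \ref{defn:approx}.

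On the product, the function $g_{H_0}=(1-\chi(R/\eps))L_0H_0$ is admissible and supported in $\{\xi\leq2\}$. By \eqref{error}, its integral $I$ satisfies $|I|\lesssim\eps$. Fix an invariant bump function $g_*$ of integral one, supported away from the cusp. Corollary \ref{cor:singular} gives a solution of $L_0\phi_*=g_{H_0}-Ig_*$, with linear coefficient $c_1$. None of this involves $c$, so we may now choose $c=-c_1$. Then $\phi_0=\phi_*+c\,\sigma\chi(8R)$ solves
$$L_0\phi_0=g_H-Ig_*.$$
It satisfies the same estimates as $\phi_*$, and its linear coefficient is zero.

Put $\mathbf a_0=(\eps\hat\phi_0,0)$. By Lemma \ref{lem:transfer} we have $N(\mathbf a_0)\lesssim\eps$. Combining that lemma with \eqref{error} and \eqref{quad},
$$|\mathcal S(\mathbf a_0)+1|_0\lesssim\eps^2r^{-3}\rho^{-3},\qquad\text{and so}\qquad\|\mathcal S(\mathbf a_0)+1\|\lesssim\eps^{\nu-1}=\eps^{7/4}.$$

On the closed ball $\{\|g\|\leq\eps^{3/2}\}\subset Y$, consider the map
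$$\mathcal T(g)=g+\mathcal S(\mathbf a_0+Pg)+1.$$
Here $N(\mathbf a_0+Pg)\lesssim\eps+\eps^{3/2}r^{-1}\lesssim\eps^{1/2}$, so Lemma \ref{lem:expand} applies. By Lemma \ref{lem:inverse} and \eqref{quad}, the Lipschitz constant of $\mathcal T$ is
$$\lesssim\eps^\delta+\sup r^{\nu-3}\big(\eps+\eps^{3/2}r^{-1}\big)\lesssim\eps^\delta+\eps^{1/4}.$$
Also $\|\mathcal T(0)\|\lesssim\eps^{7/4}$. For small $\eps$, then, $\mathcal T$ is a contraction of the ball into itself.

At the fixed point, $(\phi,\gamma)=\mathbf a_0+Pg$ satisfies $\mathcal S(\phi,\gamma)=-1$. By Lemma \ref{lem:expand}, $\omega=\omega_{\phi,\gamma}$ is a complete Kähler metric on $\C^2$ with bounded curvature and $S(\omega)=-1$. Its potential is locally $C^{4,1/2}$ and solves a nonlinear elliptic equation of fourth order, so it is smooth.

Since $N(\phi,\gamma)\lesssim\eps^{1/2}$, the metrics $\eps^{-2}\omega$ converge in $C^2$ near the origin to the Taub--NUT metric, which is not flat. The supremum of the curvature of $\omega$ therefore tends to infinity as $\eps\to0$, and infinitely many of these metrics are pairwise non-isometric. Taking products with flat $\C^{n-2}$ completes the proof.
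\end{proof}

The theorem has consequences for some related manifolds. The automorphism \eqref{deck} with $\lambda=1$ is an isometry of $\omega$, and the quotient by it is a line bundle over $\C^*$, hence biholomorphic to $\C^*\times\C$. Together with the product metrics in the hyperbolic case, this shows that $C\times\C$ carries a complete Kähler metric with $S=-1$ for every open Riemann surface $C$. Likewise, multiplying $\omega$ by a suitably scaled Fubini--Study metric gives a complete scalar-flat Kähler metric on $\C^2\times\mathbb{CP}^k$.

Since $\C^n$ is no obstruction, one may ask whether every Stein manifold of dimension at least two admits a complete Kähler metric of constant negative scalar curvature. Our construction does not answer this. It relies on a fibration by affine lines, both to supply an exact model on the complement of some fibers and to restore those fibers by bubbles of small size.

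\end{document}
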